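\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A short solution of the generation problem\\ in Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Golan's theorem that one can decide whether a finite subset of Thompson's group $F$ generates $F$. The underlying criterion says that a subgroup $H$ equals $F$ as soon as it maps onto the abelianization and every element of $F$ is piecewise in $H$. We deduce this from three elementary lemmas on homeomorphisms of the interval, without diagrams or automata. The method also recovers Golan's characterization of the subgroups containing $[F,F]$, and it solves the generation problem in the Higman--Thompson groups $F_n$.
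\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{2020 Mathematics Subject Classification.} 20F10, 20F65.}
\footnotetext{\emph{Key Words:} Thompson's group $F$, generation problem, closure of a subgroup, germs.}}

\section{Introduction}

Thompson's group $F$ consists of the increasing piecewise-linear homeomorphisms of $[0,1]$ whose slopes are powers of $2$ and whose finitely many breakpoints lie in the set $\D=\Z[\frac12]\cap(0,1)$.

The word and conjugacy problems in $F$ have long been known to be decidable \cite{CFP,GuSa}. The \emph{generation problem} asks whether a given finite subset generates the group. It is undecidable in the direct square of a non-abelian free group \cite{LS}. Golan \cite{G1} proved that it is decidable in $F$, and our purpose is to give a simpler proof of her theorem.

The \emph{closure} $\Cl(H)$ of a subgroup $H\le F$ is the set of all $f\in F$ for which $[0,1]$ can be cut, at finitely many points of $\D$, into closed intervals on each of which $f$ coincides with an element of $H$. It is a subgroup of $F$ which contains $H$ and has the same orbits as $H$. (In \cite{GS,G1} the closure is defined through the Stallings $2$-core of Guba and Sapir. The two definitions agree; see Remark \ref{rem:core}.) We prove the following criterion.

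\begin{Theorem}[Golan \cite{G1,G2}]\label{thm:main}
A subgroup $H\le F$ is equal to $F$ if and only if
\begin{enumerate}
\item[(1)] $[F,F]\subseteq\Cl(H)$, and
\item[(2)] $H[F,F]=F$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}[Golan \cite{G1}]\label{cor:main}
The generation problem in $F$ is decidable.
\end{Corollary}

The original criterion \cite[Corollary 1.4]{G1} has a third condition, namely condition (2) of the next theorem. Since $F$ itself satisfies that condition, Theorem \ref{thm:main} contains the original criterion.

\begin{Theorem}[Golan {\cite[Theorem 1.3]{G1}}]\label{thm:der}
A subgroup $H\le F$ contains $[F,F]$ if and only if
\begin{enumerate}
\item[(1)] $[F,F]\subseteq\Cl(H)$, and
\item[(2)] some $h\in H$ fixes a point $\alpha\in\D$ and has $h'(\alpha^-)=1$, $h'(\alpha^+)=2$.
\end{enumerate}
\end{Theorem}

The earlier solutions pass through Theorem \ref{thm:der}. Its proof in \cite[Section 7]{G1} studies two automata besides the core, finds a self-similar cell in one of them, and then approximates a given function one branch at a time, correcting slopes at every step. A separate procedure, the Tuples algorithm \cite[Section 8]{G1}, tests the slope condition. Later Golan \cite{G2} showed that the slope condition follows from the two conditions of Theorem \ref{thm:main}. That simplified the algorithm, but its correctness still rested on Theorem \ref{thm:der}.

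We prove Theorem \ref{thm:main} directly in Section \ref{sec:gen}, and none of this machinery is needed. There are three steps.
\begin{itemize}
\item At each of its cut points, a function in $\Cl(H)$ has a defect which measures its failure to coincide locally with an element of $H$. The sum of the defects is a homomorphism to an abelian group, so it vanishes when $H[F,F]=F$. Hence $H$ and $F$ have the same germs.
\item The equality $H[F,F]=F$ also provides an element of $H$ which is trivial near $1$ but not near $0$. It follows that the elements of $H$ which are trivial on $[c,1]$ have no common fixed point in $(0,c)$.
\item Conjugation by these elements glues germs together. This makes $H\cap[F,F]$ a normal subgroup of $F$.
\end{itemize}
The algorithm is the one in \cite{G2}. Apart from the criterion, it needs only a test for membership in $\Cl(H)$, which is proved in Section \ref{sec:cl}.

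Several ingredients have precedents. The homomorphism in the first step is a transfer map of the kind that Belk, Hyde and Matucci use to compute abelianizations of finite germ extensions \cite[Theorem 1.4]{BHM}. The conclusion of the second step, and its use to enlarge the interval fixed by an element, appear in \cite[Section 7]{G1}, where that conclusion is derived from the self-similar cell. Our derivation is in the spirit of the theory of locally moving groups \cite{BMRT}.

The remaining sections are not needed for Corollary \ref{cor:main}. In Section \ref{sec:der} we prove Theorem \ref{thm:der} by combining the gluing step with a condensed form of Golan's argument for the self-similar cell. Section \ref{sec:Fn} concerns the groups $F_n$. Golan and E.~Sapir \cite{GE} proved a sufficient condition for generating $F_n$, which has two hypotheses beyond those of Theorem \ref{thm:main}, and asked whether these can be dropped. Our proof shows that they can.

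\begin{Theorem}\label{thm:Fn}
For every $n\ge2$, Theorem \ref{thm:main} holds with $F_n$ in place of $F$, and the generation problem in $F_n$ is decidable.
\end{Theorem}

\section{Preliminaries on $F$}\label{sec:pre}

Functions are composed from left to right, and $g^f=f^{-1}gf$. To \emph{fix} a set means to fix it pointwise. For $H\le F$ and an interval $J$, we write $H_J$ for the subgroup of elements of $H$ which fix $J$.

\subsection{Pairs of branches and tree-diagrams}

A finite binary word $u$ determines the interval $[u]=[.u,\,.u+2^{-|u|}]$. We call $u$ \emph{mixed} if it contains both letters, that is, if $[u]\subset(0,1)$. Distinct words give intervals with distinct midpoints. Hence
\begin{equation}\label{eq:sib}
\text{if the right endpoint of $[u0]$ is the left endpoint of $[v1]$, then $u=v$.}
\end{equation}
A function $f\in F$ has the \emph{pair of branches} $u\to v$ if it maps $[u]$ linearly onto $[v]$. It then has the pair $uw\to vw$ for every word $w$.

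A \emph{tree} is a non-empty prefix-closed set $T$ of words such that $u0\in T$ if and only if $u1\in T$. A vertex $u\in T$ is \emph{inner} if $u0\in T$, and is a \emph{leaf} otherwise. A \emph{tree-diagram} of $f$ is a pair of finite trees, with leaves $u_1,\dots,u_m$ and $v_1,\dots,v_m$ from left to right, such that $f$ has all the pairs of branches $u_i\to v_i$. It is \emph{reduced} if no two of these pairs have the form $u0\to v0$, $u1\to v1$. Every element of $F$ has a unique reduced tree-diagram, which can be computed from a word in the standard generators \cite{CFP}. These generators are
\begin{align*}
x_0&:\quad 00\to0,\quad 01\to10,\quad 1\to11,\\
x_1&:\quad 0\to0,\quad 100\to10,\quad 101\to110,\quad 11\to111.
\end{align*}

\subsection{The derived subgroup and the action on $(0,1)$}

We use the following standard facts; see \cite[Theorem 4.1, Theorem 4.3 and Lemma 4.2]{CFP}.
\begin{enumerate}
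\item[(F1)] The map $\pi(f)=(\log_2f'(0^+),\log_2f'(1^-))$ is a homomorphism of $F$ onto $\Z^2$ with kernel $[F,F]$. In particular, elements of $[F,F]$ fix neighborhoods of $0$ and $1$.
\item[(F2)] Every non-trivial normal subgroup of $F$ contains $[F,F]$.
\item[(F3)] For all mixed words $u,v$, some element of $F$ has the pair of branches $u\to v$. Hence $F$ is transitive on $\D$ and all its orbits in $(0,1)$ are dense. On any compact subinterval of $(0,1)$, every element of $F$ coincides with an element of $[F,F]$.
\end{enumerate}

If $g\ne1$ fixes a neighborhood of $1$, let $s(g)$ be the least $s$ such that $g$ fixes $[s,1]$. It is a breakpoint of $g$, so it lies in $\D$, and $g$ moves every point of some interval $(s(g)-\varepsilon,s(g))$. Also $s(g^t)=t(s(g))$ for $t\in F$.

\section{Membership in the closure of a subgroup $H\le F$}\label{sec:cl}

Let $H\le F$. Write $u\sim v$ if some element of $H$ has the pair of branches $u\to v$. Write $u\approx v$ if $uw\sim vw$ for all sufficiently long words $w$. Both are equivalence relations, and $u\sim v$ implies $u\approx v$. Moreover, $u\approx v$ if and only if $u0\approx v0$ and $u1\approx v1$.

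\begin{Lemma}\label{lem:cl}
Let $u_i\to v_i$, $1\le i\le m$, be the pairs of branches of a tree-diagram of $f\in F$. Then $f\in\Cl(H)$ if and only if $u_i\approx v_i$ for all $i$.
\end{Lemma}

\begin{proof}
The relation $u_iw\sim v_iw$ says that $f$ coincides on $[u_iw]$ with an element of $H$. The intervals $[u_iw]$ with $|w|=k$ subdivide $[0,1]$, and for all large $k$ this subdivision refines any given finite subdivision with cut points in $\D$.
\end{proof}

The relation $\approx$ can be computed by the foldings of \cite{GS}. Let $X$ be a set of tree-diagrams generating $H$, and let $T$ be a tree which contains both trees of each of them. Let $\equiv$ be the smallest equivalence relation on $T$ such that
\begin{enumerate}
\item[(i)] $u\equiv v$ for each pair of branches $u\to v$ of a diagram in $X$;
\item[(ii)] for inner vertices $u,v$, we have $u\equiv v$ if and only if $u0\equiv v0$ and $u1\equiv v1$.
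\end{enumerate}
If $T$ is finite, one finds $\equiv$ by starting from equality and merging two classes whenever (i) or (ii) requires it. There are fewer than $|T|$ mergers.

\begin{Lemma}\label{lem:fold}
For $u,v\in T$, we have $u\equiv v$ if and only if $u\approx v$.
\end{Lemma}

\begin{proof}
The restriction of $\approx$ to $T$ satisfies (i) and (ii), so $u\equiv v$ implies $u\approx v$.

For the converse we build a labeled directed graph $\A$. Its \emph{old} vertices are the classes of $\equiv$. From the class of an inner vertex $u$ draw, for each letter $a$, one edge labeled $a$ to the class of $ua$. This is unambiguous by (ii). To each class containing no inner vertex attach an infinite binary tree by its root. The vertices added in this way are \emph{new}, and each of them has only one incoming edge.

Every word $u$ labels a unique path in $\A$ starting at the class of the empty word. Let $u^+$ be its endpoint. If $u\in T$, then $u^+$ is the class of $u$. A vertex of $\A$ is determined by its ordered pair of children: this is clear if the children are new, and follows from (ii) if they are old. Consequently
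\begin{equation}\label{eq:long}
u^+=v^+\iff (uw)^+=(vw)^+\ \text{ for all sufficiently long }w.
\end{equation}

Let $G$ be the set of $f\in F$ such that $u^+=v^+$ for every pair of branches $u\to v$ of $f$. By \eqref{eq:long}, it is enough to check this for all sufficiently long $u$. Hence $X\subseteq G$ by (i). For long $u$, a pair of branches $u\to v$ of a product $fg$ factors into a pair $u\to y$ of $f$ and a pair $y\to v$ of $g$. So $G$ is closed under products. It is clearly closed under inverses, and therefore $H\subseteq G$. Thus $u\sim v$ implies $u^+=v^+$, and by \eqref{eq:long} so does $u\approx v$.
\end{proof}

\begin{Remark}\label{rem:core}
For completeness, we check that our definition of the closure agrees with the original one, as was first shown in \cite[Theorem 1.1]{G1}. Take the diagrams in $X$ to be reduced and $T$ to be the union of their trees. The two implications in (ii) are the two kinds of folding, so the old part of $\A$ is the core of $H$, in the automaton form of \cite{G2}. The core accepts $f$ when, for each pair of branches $u\to v$ of its reduced diagram, $u^+$ and $v^+$ are the same old vertex.

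By induction on $|u|$, if $u^+$ is the class of $y\in T$ then $u\approx y$. So accepted functions lie in $\Cl(H)$ by Lemma \ref{lem:cl}. Conversely, let $f\in\Cl(H)$. We have seen that $u^+=v^+$ for each pair $u\to v$ of its reduced diagram. If some such $u^+$ were new, then below the parent of $u$ there would be leaves $y0,y1$ with $(y0)^+$ and $(y1)^+$ new. New vertices have one incoming edge, so the leaves paired with $y0,y1$ would end in $0,1$ respectively. By \eqref{eq:sib}, the diagram would not be reduced.
\end{Remark}

\section{The generation problem in $F$}\label{sec:gen}

\begin{Definition}
Let $H\le F$. A function $f\in F$ is \emph{locally in $H$ at $x$} if it coincides with an element of $H$ on a two-sided neighborhood of $x$. We say that $H$ \emph{has all germs} if every $f\in F$ is locally in $H$ at every $x\in(0,1)$. We say that $H$ is \emph{compressing} if, for every $c\in(0,1)$, the group $H_{[c,1]}$ fixes no point of $(0,c)$.
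\end{Definition}

\begin{Lemma}\label{lem:germs}
If $\Cl(H)=F$ and $H[F,F]=F$, then $H$ has all germs.
\end{Lemma}

\begin{proof}
Since $\Cl(H)=F$, each $f\in F$ is locally in $H$ at every point of $(0,1)$ outside a finite subset of $\D$. So it suffices to treat a point $\alpha\in\D$.

For $g\in F$ fixing $\alpha$, put $\sigma(g)=(\log_2g'(\alpha^-),\log_2g'(\alpha^+))$. This is a homomorphism from the stabilizer of $\alpha$ to $\Z^2$, and two elements have the same image exactly when they coincide near $\alpha$. Let $S\le\Z^2$ be the image of the stabilizer of $\alpha$ in $H$. As $H$ and $F$ have the same orbits, we can choose for each $x\in\D$ an element $t_x\in H$ with $t_x(\alpha)=x$. Define the \emph{defect} of $f\in F$ at $x$ by
\[
\delta(f,x)=\sigma\bigl(t_x\,f\,t_{f(x)}^{-1}\bigr)+S\ \in\ \Z^2/S.
\]
Then $\delta(f,x)=0$ if and only if $f$ is locally in $H$ at $x$, and
\[
\delta(fg,x)=\delta(f,x)+\delta(g,f(x)).
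\]
Hence the sum $\Phi(f)=\sum_{x\in\D}\delta(f,x)$ has finitely many non-zero terms and defines a homomorphism $F\to\Z^2/S$. It vanishes on $H$, and it vanishes on $[F,F]$ because its target is abelian. Thus $\Phi=0$.

Now let $f\in F$. Choose $h_1,h_2\in H$ which coincide with $f$ on a left and a right neighborhood of $\alpha$ respectively. Let $f_1\in F$ be equal to $h_1$ on $[0,\alpha]$ and to $h_2$ on $[\alpha,1]$. Then $f_1$ coincides with $f$ near $\alpha$ and has zero defect at all other points. Therefore $\delta(f,\alpha)=\delta(f_1,\alpha)=\Phi(f_1)=0$.
\end{proof}

\begin{Lemma}\label{lem:comp}
If $\Cl(H)=F$ and $H[F,F]=F$, then $H$ is compressing.
\end{Lemma}

\begin{proof}
Let $0<p<c<1$. We must show that $H_{[c,1]}$ does not fix $p$. Since $H[F,F]=F$, some $g\in H$ fixes a neighborhood of $1$ and has $g'(0^+)\neq1$. The orbits of $H$ in $(0,1)$ are those of $F$, so they are dense. After conjugating $g$ in $H$, we may therefore assume that $s=s(g)$ lies in $(p,c)$.

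Put $K=H_{[s,1]}\le H_{[c,1]}$. The group $K$ contains $g$, which moves all small positive numbers. So $K$ has a least positive fixed point $r$, and $r\le s$. It suffices to show that $r=s$.

Suppose that $r<s$. The orbit of $r$ is dense and $g$ moves all points just to the left of $s$. Hence there is $t\in H$ such that $t(r)>r$ and $g$ moves $t(r)$. If $t(s)\ge s$, then $tgt^{-1}$ belongs to $K$ and moves $r$, which is impossible. If $t(s)<s$, then $K^t=H_{[t(s),1]}\le K$. In that case $K^t$ fixes $r$, so $K$ fixes $t^{-1}(r)\in(0,r)$, contrary to the choice of $r$.
\end{proof}

\begin{Lemma}\label{lem:glue}
If $H\le F$ has all germs and is compressing, then $[F,F]\le H$.
\end{Lemma}

\begin{proof}
Let $f\in F$ and $0<a<b<c<d<1$. Suppose that $f$ coincides with $h_1\in H$ on $[a,c]$ and with $h_2\in H$ on $[b,d]$. We claim that $f$ coincides with an element of $H$ on $[a,d]$.

The supremum of the $H_{[c,1]}$-orbit of $a$ is a fixed point of $H_{[c,1]}$ in $[a,c]$, so it equals $c$. Hence some $k\in H_{[c,1]}$ maps $[a,c]$ into $[b,c]$. The element $h=h_2h_1^{-1}$ fixes $[b,c]$. It follows that $khk^{-1}$ fixes $[a,c]$ and coincides with $h$ on $[c,1]$. Thus $khk^{-1}h_1$ coincides with $h_1$ on $[a,c]$ and with $h_2$ on $[c,d]$, which proves the claim.

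Let $J\subset(0,1)$ be a compact interval. As $H$ has all germs, compactness gives a subdivision $a_0<a_1<\dots<a_m$ of $J$, with $m\ge2$, such that $f$ coincides with an element of $H$ on each $[a_{i-1},a_{i+1}]$. Apply the claim successively to $[a_0,a_i]$ and $[a_{i-1},a_{i+1}]$ for $i=2,\dots,m-1$. We conclude that \emph{every $f\in F$ coincides on $J$ with an element of $H$}.

Now let $N=H\cap[F,F]$, and take $g\in N$ and $f\in F$. The support of $g$ lies in a compact interval $J\subset(0,1)$. If $h\in H$ coincides with $f$ on $J$, then $g^f=g^h\in N$. Hence $N$ is normal in $F$. Next, take two non-commuting elements of $F$ supported in the interval $[01]$. Elements of $H$ which coincide with them on that interval do not commute either, so $N\ne1$. By (F2), $N=[F,F]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The conditions are clearly necessary. If they hold, then $\Cl(H)\supseteq H[F,F]=F$. Lemmas \ref{lem:germs}, \ref{lem:comp} and \ref{lem:glue} give $[F,F]\le H$, and so $H=H[F,F]=F$.
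\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $X$ be a finite set of tree-diagrams and $H=\langle X\rangle$. By Theorem \ref{thm:main} and (F1), $H=F$ if and only if $\pi(X)$ generates $\Z^2$ and $x_0,x_1\in\Cl(H)$. The first condition is checked by integer linear algebra. For the second, let $T$ be the union of the trees of $x_0$, $x_1$ and the members of $X$, and compute $\equiv$ on $T$. By Lemmas \ref{lem:cl} and \ref{lem:fold}, the second condition holds if and only if
\[
00\equiv0,\quad 01\equiv10,\quad 1\equiv11,\quad 100\equiv10,\quad 101\equiv110,\quad 11\equiv111.\qedhere
\]
\end{proof}

\section{Subgroups containing the derived subgroup}\label{sec:der}

The proof of Lemma \ref{lem:comp} starts from an element which is trivial near $1$ but not near $0$. Under the hypotheses of Theorem \ref{thm:der} there may be no such element. We use instead the following lemma, whose content and main idea come from \cite[Section 7]{G1}. An \emph{extension} of a word $v$ is a word $vw$, where $w$ may be empty.

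\begin{Lemma}\label{lem:one}
If $[F,F]\subseteq\Cl(H)$, then a single class of $\sim$ contains all sufficiently long extensions of each mixed word.
\end{Lemma}

\begin{proof}
By (F3) and Lemma \ref{lem:cl}, all mixed words are equivalent under $\approx$. So it suffices to consider extensions of $u=01$. Choose $k$ such that $uw\sim u0w\sim u1w$ whenever $|w|\ge k$. Deleting one letter at a time, we get $uzw\sim uw$ for all words $z$ and all $w$ with $|w|\ge k$.

Let $Q$ be the set of $\sim$-classes of the words $uw$ with $|w|\ge k$. It is finite, and words act on it on the right by concatenation. Moreover,
\begin{equation}\label{eq:Q}
Q=Q0\cup Q1,\quad\text{and every word of length at least $k$ acts as a constant map.}
\end{equation}
We must show that $|Q|=1$. Suppose not.

We first show, by induction on $|Q|$, that $Q0\cap Q1=\emptyset$ for any action on a finite set which satisfies \eqref{eq:Q} and $|Q|\ge2$. Take a longest word $z$ such that $Qz$ contains two distinct elements $p,q$. Then $p0=q0$ and $p1=q1$. If $Q=\{p,q\}$, then $Q0$ and $Q1$ are singletons which cover $Q$, so they are disjoint. Otherwise identify $p$ with $q$. The action passes to the quotient and still satisfies \eqref{eq:Q}. By induction the images of $Q0$ and $Q1$ are disjoint, and hence so are $Q0$ and $Q1$.

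Put $v=u0^{k+1}$. By the preceding paragraph, extensions of $v$ which are equivalent under $\sim$ end in the same letter. Since $v\approx v1$, some $h\in H$ has a pair of branches $v1^j\to v1^{j+1}$. So $h$ fixes the right endpoint of $[v]$, and its slope to the left of that point is not $1$. Inverting $h$ if necessary, we may assume that $h([v])\subseteq[v]$.

Call an extension $y$ of $v$ \emph{good} if $h$ has a pair of branches $y\to y'$. In that case $y'$ extends $v$ and so has the same last letter as $y$. All long extensions of $v$ are good. If $y0$ and $y1$ are good, then by \eqref{eq:sib} their images have the form $y'0$ and $y'1$, so $y$ is good. By downward induction on length, $v$ is good. The behavior of $h$ at the right endpoint of $[v]$ forces the image of $v$ to be $v1^i$ with $i\ge1$. This is a contradiction, since $v$ ends in $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:der}]
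The conditions are necessary, since some element of $[F,F]$ coincides with $x_1$ near $\frac12$. Assume that they hold. We verify the hypotheses of Lemma \ref{lem:glue}. By (1) and (F3), $H$ is transitive on $\D$. Conjugating the element in (2), we obtain for every $x\in\D$ an element $h_x\in H$ which fixes $x$ and has slope $1$ at $x^-$ and slope $2$ at $x^+$.

Let $f\in F$ and $x\in(0,1)$. To show that $f$ is locally in $H$ at $x$, we may assume by (F3) that $f\in[F,F]\subseteq\Cl(H)$, and hence that $x\in\D$. Let $g\in H$ coincide with $f$ on a left neighborhood of $x$. Then $fg^{-1}$ fixes that neighborhood and has some slope $2^m$ at $x^+$. So $f$ coincides with $h_x^mg$ near $x$. Thus $H$ has all germs.

The element in (2) has finitely many breakpoints, so it differs from one of its conjugates $h_x$. Hence $H$ is not abelian, and we can choose $1\ne g\in H\cap[F,F]$. Put $s=s(g)$ and let $0<p<c<1$. Let $y$ be a prefix of the binary expansion of $p$ which does not end in $111\cdots$. Let $z$ be a prefix of the binary expansion of $s$ which does. If these prefixes are long enough, then $[y]\subset(0,c)$, the only point of $[z]$ fixed by $g$ is its right endpoint $s$, and $y\sim z$ by Lemma \ref{lem:one}. Take $t\in H$ with the pair of branches $y\to z$. Then $t(p)\in[z]\setminus\{s\}$ and $t(c)>s$. So $tgt^{-1}$ fixes $[c,1]$ and moves $p$. Thus $H$ is compressing.
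\end{proof}

\section{The generation problem in $F_n$}\label{sec:Fn}

The group $F_n$ and the closures of its subgroups are defined as for $F$, with slopes powers of $n$ and with $\D=\Z[\frac1n]\cap(0,1)$. We use the following standard facts (see \cite[Section 4]{Br} and \cite[Section 2]{GE}). The elements of $F_n$ are given by pairs of finite $n$-ary trees. The group is finitely presented, its orbits in $(0,1)$ are dense, and each of its non-trivial normal subgroups contains $[F_n,F_n]$.

\begin{proof}[Proof of Theorem \ref{thm:Fn}]
In the proof of Lemma \ref{lem:germs}, take logarithms to base $n$, and let $x$ range over the $F_n$-orbit of $\alpha$ instead of $\D$. This is also the $H$-orbit of $\alpha$, so the elements $t_x$ exist and the argument is otherwise unchanged.

Besides the facts just listed, the proofs of Lemmas \ref{lem:comp} and \ref{lem:glue} use three properties of the ambient group. First, elements of the derived subgroup fix neighborhoods of $0$ and $1$; this holds in $F_n$ because the slopes at the endpoints are multiplicative. Second, some element is trivial near $1$ but not near $0$. Third, two non-commuting elements are supported in $[01]$. Such elements are found in the rescaled copies of $F_n$ supported in the $n$-ary intervals $[0]$ and $[01]$. So both lemmas hold in $F_n$, and the criterion follows as before.

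Lemmas \ref{lem:cl} and \ref{lem:fold} hold for $n$-ary words with the same proofs, once (ii) is read as: $u\equiv v$ if and only if $ua\equiv va$ for every letter $a$. Hence, for $H$ given by finitely many generators, one can decide whether the generators of $F_n$ lie in $\Cl(H)$. Whether $H[F_n,F_n]=F_n$ is decided by abelianizing a finite presentation of $F_n$.
\end{proof}

\section{An open problem}

Unlike the lemmas of Section \ref{sec:gen}, Lemma \ref{lem:one} depends on the alphabet having two letters. We do not know the answer to the following.

\begin{Problem}
Let $n>2$, and let $H\le F_n$ satisfy $[F_n,F_n]\subseteq\Cl(H)$. Suppose that every point of $\Z[\frac1n]\cap(0,1)$ is fixed by an element of $H$ with left slope $1$ and right slope $n$ at that point. Must $H$ contain $[F_n,F_n]$?
\end{Problem}

\end{document}
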